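# SCHUR–WEYL DUALITY FOR ORTHOSYMPLECTIC LIE SUPERALGEBRAS: THE EXACT RANGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a complex orthosymplectic superspace whose symplectic part has dimension $m$ and whose orthogonal part has dimension $n$. We find all $m,n,k$ for which the supergroup $OSp(V)$ generates the full centralizer of the Brauer algebra on $V^{\otimes k}$. For $m,n\ge 2$ this happens exactly when $k<m+n$, apart from two small spaces where it also happens for all large $k$. We settle the same question for orthosymplectic Lie superalgebras and Lie color algebras. For $n\geq 1$ we show that the decomposition of tensor space found by Benkart, Lee Shader and Ram survives, as a filtration with the same characters, exactly when $k\le m+n+1$.

**Outline**

0. Introduction
1. The supergroup $OSp(V)$ and traceless tensors
2. The modules $H^\lambda$ and their characters
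3. Duality in degrees below $\dim V$
4. Failure of duality
5. Two exceptional spaces
6. Lie superalgebras and Lie color algebras

## 0. Introduction

*Summary of results*

In this paper we decide when Schur–Weyl duality holds for orthosymplectic supergroups, Lie superalgebras and Lie color algebras. Let $V\neq0$ have a symplectic part of dimension $m=2r$ and an orthogonal part of dimension $n=2s$ or $2s+1$. Put $\mathfrak g=\mathfrak{spo}(V)$ and $G=OSp(V)$.

Benkart, Lee Shader and Ram [BLR] constructed an action of the Brauer algebra $B_k=B_k(n-m)$ on $V^{\otimes k}$ which commutes with $\mathfrak g$. For $|n-m|>k$ they split $V^{\otimes k}$ into modules $T^\lambda$ and identified the characters of these with certain functions $sc_\lambda$. They left open whether each action generates the centralizer of the other ([BLR, Remark (g) and Open problem (3)]).

It is now known that $B_k$ always maps onto $\mathrm{End}_G(V^{\otimes k})$. Since tensor space need not be completely reducible, the other half of the duality does not follow. Write $\mathcal A_k^\circ$ and $\mathcal A_k$ for the algebras of operators on $V^{\otimes k}$ generated by $\mathfrak g$ and by $G$, so that
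$$\mathcal A^\circ_k\subseteq\mathcal A_k\subseteq\mathcal C_k:=\mathrm{End}_{B_k}(V^{\otimes k}).$$

**Theorem A.** *Let $k\ge1$. Then $\mathcal A_k=\mathcal C_k$ if and only if one of the following holds:*

*(a) $m=0$ or $n\le1$;*

*(b) $k<m+n$;*

*(c) $(m,n)=(2,2)$ and $k\ge5$, or $(m,n)=(2,3)$ and $k\ge7$.*

**Theorem B.** *Let $k\geq1$. If $n$ is zero or odd, then $\mathcal A_k^\circ=\mathcal A_k$. If $n=2s>0$, then $\mathcal A^\circ_k=\mathcal C_k$ if and only if $k<\min\{m+n,\ s(r+1)\}$. The Lie color algebra $\mathfrak{spo}(V,\beta)$ generates the centralizer of $B_k$ in the same cases as $\mathfrak g$ does.*

Whenever $\mathcal A_k^\circ=\mathcal C_k$, the other half of the duality holds for $\mathfrak g$ too. So Theorems A and B answer the question of [BLR] completely over $\mathbb C$.

Let $H^\lambda$ be the module of traceless tensors of symmetry type $\lambda$, and let $B_\lambda$ be the cell module of $B_k$ indexed by $\lambda$.

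**Theorem C.** *Let $n\ge1$. The natural filtration of $V^{\otimes k}$ by the number of inserted copies of the invariant $2$-tensor has layers*
$$\bigoplus_{\lambda\vdash k-2h}(H^\lambda)^*\otimes B_\lambda,\qquad 0\le h\le k/2,$$
*if and only if $k\le m+n+1$. The character of $H^\lambda$ is $sc_{\lambda'}$ whenever $|\lambda|\le m+n+1$, and this fails for some $\lambda\vdash m+n+2$.*

This replaces the hypothesis $|n-m|>k$ of [BLR, Proposition 4.2 and Theorem 4.25] by an optimal one.

*Remarks on the results in this paper*

(a) The surjectivity of $B_k\to\mathrm{End}_G(V^{\otimes k})$ is the first fundamental theorem of invariant theory for $G$; see Sergeev [Se], Lehrer and Zhang [LZ1], and Deligne, Lehrer and Zhang [DLZ]. Ehrig and Stroppel [ES1] treated $\mathfrak g$ for small $k$. The map is injective exactly when $k<(r+1)(n+1)$; see [Z]. The threshold for the other half of the duality turns out to be linear in $m$ and $n$.

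(b) The closest earlier work is by Coulembier [Co]. Under restrictions on the parameters, he identifies $\mathcal C_k$ as a Ringel dual of the Brauer algebra. Lemma 4.1.3 of the arXiv version of [Co] asserts the equivalent of $\mathcal A_k=\mathcal C_k$ for all $k$, and Theorem A shows that this is not correct. It is proved in [Co] that the centralizer coalgebra of the whole Brauer category is the coordinate ring of $G$. The passage to a single tensor power (Lemma 3.2.3 there) assumes that the centralizer coalgebra of finitely many objects embeds in that of the whole category, and this can fail. Remark 5.4 confirms the smallest counterexample by a second method.

(c) The indecomposable summands of $V^{\otimes k}$ were classified by Comes and Heidersdorf [CH], and their structure was determined by Heidersdorf, Nehme and Stroppel [HNS], building on [ES2]. Those papers describe the $G$-module $V^{\otimes k}$ and its endomorphisms, whereas we study the centralizer of those endomorphisms. Our proofs do not use their diagram calculus.

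(d) The isotypic parts of the Koszul complex in Section 2 are super versions of the Littlewood complexes studied by Sam, Snowden and Weyman [SSW]. The obstruction to duality comes from the standard Koszul construction of the Berezinian [Ma], and Lemma 2.2(a) is closely related to Sergeev's super Pfaffian (see [LZ2]). The main device for the positive results is an induction on $n$, which rests on the fact that a $G$-module is trivial as soon as one reflection acts trivially on it.

*Open problems*

(1) Describe the bimodule $\mathcal C_k/\mathcal A_k$ when it is not zero.

(2) Find the corresponding ranges for the walled Brauer algebra and for quantum supergroups.

## 1. The supergroup $OSp(V)$ and traceless tensors

*Conventions and known facts*

We take the form $\langle\,,\rangle$ on $V=V_{\bar0}\oplus V_{\bar1}$ to be symmetric on $V_{\bar 0}$ and skew on $V_{\bar1}$, so that $\dim V_{\bar0}=n$ and $\dim V_{\bar1}=m$. This is the parity shift of the space in [BLR]. The shift does not change the algebras above, and it turns the signed permutation action of [BLR] into the usual graded one.

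As in [BLR], $V_{\bar1}$ has a basis $t_i,t_i^*$ ($1\le i\le r$) of weights $\pm\epsilon_i$. The space $V_{\bar0}$ has a basis $u_j,u_j^*$ ($1\le j\le s$) of weights $\pm\delta_j$, together with $u_{s+1}$ of weight $0$ if $n$ is odd. The *norm* of a weight is the sum of the absolute values of its coordinates. Weights of $V^{\otimes k}$ have norm at most $k$.

We regard $G$ as the pair $(G_0,\mathfrak g)$, where $G_0=O(V_{\bar0})\times Sp(V_{\bar1})$, and we put $\mathcal U=U(\mathfrak g)\rtimes G_0$. A $G$-module is a finite dimensional space with compatible actions of $G_0$ and $\mathfrak g$, graded by the action of $(1,-1)\in G_0$. Thus $\mathcal A_k$ is the image of $\mathcal U$, and $\mathcal A_k^\circ$ is the image of $U(\mathfrak g)$.

Let $c\in V\otimes V$ be the invariant tensor dual to the form. The algebra $B_k$ acts on the left. It is generated by $S_k$ and the operators $e_{ab}$, which contract positions $a,b$ and then insert $c$ there. We use the following facts.

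(1.1) $B_k$ maps onto $\mathrm{End}_G(V^{\otimes k})$ ([Se], [LZ1], [DLZ]).

(1.2) All $G$-modules are completely reducible if $m=0$ or $n\le1$ ([DH] for $n=1$).

(1.3) $B_k(1-m)$ is semisimple for $k\le m+2$ ([Ru]).

(1.4) The Casimir element $\Omega$ of $\mathfrak g$ acts on $V^{\otimes k}$ as $k(n-m-1)+2\sum_{a<b}\big((a\,b)-e_{ab}\big)$.

By (1.1), (1.2) and Wedderburn's theorem, $\mathcal A_k=\mathcal C_k$ in case (a) of Theorem A.

*Traceless tensors*

Let $H_k=\bigcap\ker e_{ab}$, $K_k=\sum\mathrm{im}\,e_{ab}$ and $Q_k=V^{\otimes k}/K_k$. For the invariant form on $V^{\otimes k}$ we have $H_k=K_k^\perp$. For $\lambda\vdash k$, let $S^\lambda$ be the Specht module and put
$$V^\lambda=\mathrm{Hom}_{S_k}(S^\lambda,V^{\otimes k}),\qquad H^\lambda=\mathrm{Hom}_{S_k}(S^\lambda,H_k),\qquad Q^\lambda=\mathrm{Hom}_{S_k}(S^\lambda,Q_k).$$
The space $V^\lambda$ has the nondegenerate invariant form $(f,f')=\sum_w\langle f(w),f'(w)\rangle$, where $w$ runs over Young's orthonormal basis. This form identifies $Q^\lambda$ with $(H^\lambda)^*$. Its restriction to $H^\lambda$ may be degenerate, and we call $h\in H^\lambda$ *regular* if $(H^\lambda,h)\ne0$. By (1.4), $\Omega$ acts on $H^\lambda$ by $k(n-m-1)$ plus twice the sum of the contents of $\lambda$.

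(1.5) Let $V_+$ be spanned by $t_1,\dots,t_r,u_1,\dots,u_l$, where $l\le s$. If $\lambda_{l+1}\le r$, then $\mathrm{Hom}_{S_k}(S^\lambda,V_+^{\otimes k})$ is nonzero by [BR]. It lies in $H^\lambda$ and its weights have norm $k$. Its nonzero elements are regular, because it pairs perfectly with the analogous space built from the starred vectors.

*Restriction to a hyperplane*

Suppose that $n\geq1$. Fix $u\in V_{\bar0}$ with $\langle u,u\rangle=1$. Let $V'=u^\perp$, and let $\rho\in G_0$ be the reflection in $u$. The decomposition $V=V'\oplus\mathbb Cu$ gives an orthogonal decomposition $V^{\otimes k}=\bigoplus_jV^{\otimes k}[j]$ by the number $j$ of factors $u$.

The $S_k$-module $V^{\otimes k}[1]$ is induced from $V'^{\otimes(k-1)}\otimes u$, and its traceless part is induced from $H_{k-1}(V')\otimes u$. Frobenius reciprocity gives
$$V^\lambda[1]=\bigoplus_\mu V'^\mu,\qquad Y^\lambda:=H^\lambda\cap V^\lambda[1]=\bigoplus_\mu H^\mu(V'),\tag{1.6}$$
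where $\mu$ runs over the partitions obtained by removing a box from $\lambda$. The sums are orthogonal, and the form restricts to a nonzero multiple of the form on each summand.

**Lemma 1.7.** *A $G$-module on which $\rho$ acts trivially is trivial.*

*Proof.* The conjugates of $\rho$ generate $O(V_{\bar0})$, so this group acts trivially. Its element $-1$ negates $\mathfrak g_{\bar1}\cong V_{\bar0}\otimes V_{\bar1}$. Hence $\mathfrak g_{\bar1}$ acts as zero, and so does $\mathfrak{sp}(V_{\bar1})\subseteq[\mathfrak g_{\bar1},\mathfrak g_{\bar1}]$. ∎

*The ideal $\mathcal I_k$*

For $h,h'\in H^\lambda$, let $\theta_{h,h'}$ be the $S_k$-endomorphism of $V^{\otimes k}=\bigoplus_\nu V^\nu\otimes S^\nu$ which acts on $V^\lambda$ by $y\mapsto(h',y)h$ and kills the other $V^\nu$. These operators span
$$\mathcal I_k=\mathrm{Hom}_{S_k}(Q_k,H_k)\cong\bigoplus_{\lambda\vdash k}H^\lambda\otimes H^\lambda .$$
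They lie in $\mathcal C_k$, since $e_{ab}\mathcal I_k=\mathcal I_ke_{ab}=0$.

The form is invariant and the parity operator lies in $\mathcal A_k$. So taking adjoints is a bijection $z\mapsto z^\dagger$ of $\mathcal A_k$, and for $z\in\mathcal A_k$
$$z\,\theta_{h,h'}=\theta_{zh,h'},\qquad \theta_{h,h'}\,z=\theta_{h,z^\dagger h'}.\tag{1.8}$$

**Lemma 1.9.** *(a) If $\mathcal I_j\subseteq\mathcal A_j$ for $j=k,k-2,\dots$, then $\mathcal A_k=\mathcal C_k$, and this algebra has dimension $\sum_j\dim\mathcal I_j$. The same holds with $\mathcal A^\circ$ in place of $\mathcal A$.*

*(b) If $\mathcal A_k=\mathcal C_k$ and $\lambda\vdash k$, then every regular vector of $H^\lambda$ generates $H^\lambda$ as a $G$-module.*

*Proof.* (a) Restriction to $\mathrm{im}\,e_{k-1,k}=V^{\otimes(k-2)}\otimes c$ is a homomorphism $\mathcal C_k\to\mathcal C_{k-2}$. It maps $\mathcal A_k$ onto $\mathcal A_{k-2}$, and $\mathcal A^\circ_k$ onto $\mathcal A^\circ_{k-2}$. An element $\phi$ of its kernel kills $K_k$. Then $e_{ab}\phi=\phi e_{ab}=0$, so the kernel is $\mathcal I_k$. Now induct, starting from $\mathcal C_0=\mathcal I_0$ and $\mathcal C_1=\mathcal I_1$.

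(b) If $h$ is regular, then $\mathcal I_kh=H^\lambda$. ∎

## 2. The modules $H^\lambda$ and their characters

Throughout this section $n\ge1$.

*A polynomial model*

Let $E$ be an ordinary vector space with basis $\varepsilon_1,\dots,\varepsilon_d$, and let
$$\mathcal S=S(E\otimes V_{\bar0})\otimes\Lambda(E\otimes V_{\bar1})=\bigoplus_kE^{\otimes k}\otimes_{S_k}V^{\otimes k}.$$
We write $v^{(a)}$ for the generator $\varepsilon_a\otimes v$. The tensor $c$ gives central $G$-invariant elements $q_{ab}=q_{ba}\in\mathcal S_2$. They split as $q_{ab}=q^0_{ab}+q^1_{ab}$ according to $V=V_{\bar0}\oplus V_{\bar1}$, and they make $\mathcal S$ a module over $\mathcal R=S(S^2E)$. If $\mathfrak q$ is the ideal generated by the $q_{ab}$, then
$$\mathcal H:=\mathcal S/\mathfrak q=\bigoplus_kE^{\otimes k}\otimes_{S_k}Q_k=\bigoplus_\lambda\mathbb S_\lambda(E)\otimes Q^\lambda\tag{2.1}$$
as a $GL(E)\times G$-module, where $\mathbb S_\lambda$ is the Schur functor.

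We recall some classical invariant theory [Ho]. The ring $\mathcal R$ is the direct sum of the $\mathbb S_\lambda(E)$, each taken once, over all $\lambda$ with even rows. The $q^0_{ab}$ and the $q^1_{ab}$ give isomorphisms
$$S(E\otimes V_{\bar0})^{O(V_{\bar0})}\cong\mathcal R/J_0,\qquad\Lambda(E\otimes V_{\bar1})^{Sp(V_{\bar1})}\cong\mathcal R/J_1 .$$
Here $J_0$ is the sum of the constituents with more than $n$ rows, and $J_1$ is the sum of those with more than $m$ columns.

**Lemma 2.2.** *(a) Let $d=n$. Let $\Delta$ be the determinant of the $n\times n$ matrix of even generators, and put $\Lambda=\Lambda(E\otimes V_{\bar1})$. The multiplication maps $\mathbb C\Delta\otimes\Lambda\to\mathcal H$ and $(E\otimes V_{\bar0})\otimes\Lambda\to\mathcal H$ are injective.*

*(b) For every $d$, the $G$-invariants of $\mathcal H$ are the constants.*

*Proof.* (a) Consider the $O(V_{\bar0})$-isotypic components of $S(E\otimes V_{\bar0})$ of types $\det$ and $V_{\bar0}$. By the first fundamental theorems for $SO(n)$ and $O(n)$, they are generated over $\mathbb C[q^0]$ by $\Delta$ and by $E\otimes V_{\bar0}$ respectively. They are free on these generators, since $J_0=0$ and $n$ generic vectors of $V_{\bar0}$ are linearly independent. After tensoring with $\Lambda$, dividing by $\mathfrak q$ merely substitutes $-q^1_{ab}$ for $q^0_{ab}$.

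(b) The algebra $\mathcal H^{G_0}$ is generated by the $q^0_{ab}=-q^1_{ab}$. Its $GL(E)$-constituents therefore have at most $n$ rows, and we may take $d=n$. An invariant is then represented by some $f\in\Lambda$. Applying $\mathfrak g_{\bar1}$ gives $\sum_av^{(a)}\,\partial f/\partial t^{(a)}=0$ in $\mathcal H$, for all $v\in V_{\bar0}$ and all basis vectors $t$ of $V_{\bar1}$. By (a), all the derivatives of $f$ vanish. ∎

*Vanishing of syzygies*

Let $\mathcal T(V)=\mathrm{Tor}_1^{\mathcal R}(\mathcal S,\mathbb C)$. This graded $GL(E)\times G$-module is the first homology of the Koszul complex $\Lambda^\bullet(S^2E)\otimes\mathcal S$ on the $q_{ab}$.

**Theorem 2.3.** *For every $E$, we have $\mathcal T(V)_k=0$ if $k\le m+n+1$.*

*Proof.* We use induction on $n$.

Let $n=1$. By $GL(E)$-equivariance it suffices to take $d=k$ and to consider the weight space $(1^k)$. For a left $B_k$-module $X$ put
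$$C_i(X)=\bigoplus e_{\alpha_1}\cdots e_{\alpha_i}X,$$
summed over the sets of $i$ disjoint pairs $\alpha_1,\dots,\alpha_i\subseteq\{1,\dots,k\}$. Take as differential the alternating sum of the inclusions. The weight space $(1^k)$ of the Koszul complex is $C_\bullet(V^{\otimes k})$.

For $X=B_k$, the space $e_{\alpha_1}\cdots e_{\alpha_i}X$ is spanned by the diagrams whose top row contains the arcs $\alpha_1,\dots,\alpha_i$. So $C_\bullet(B_k)$ is a direct sum, over diagrams, of the augmented chain complexes of the simplices on their sets of top arcs. Its first homology is zero. By (1.3), $V^{\otimes k}$ is a summand of a free $B_k$-module, and the claim follows.

Now let $n\ge2$. Put $x_a=u^{(a)}$, and use primes for the objects attached to $V'$. Then $\mathcal S=\mathcal S'[x_1,\dots,x_d]$ and $q_{ab}=q'_{ab}+x_ax_b$. Filter the Koszul complex by the powers of the ideal $(x_1,\dots,x_d)$. The associated graded complex is the Koszul complex of $V'$ tensored with $S(E)$.

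Hence $\mathcal T(V)_k$ has a $\rho$-stable filtration whose $j$th layer is a subquotient of $\mathcal T(V')_{k-j}\otimes S^jE$, with $\rho$ acting by $(-1)^j$. By induction the layers with $j\ge1$ vanish. So $\rho$ acts trivially, and $\mathcal T(V)_k$ is a trivial $G$-module by Lemma 1.7.

Since $G_0$ is reductive, we may therefore compute $\mathcal T(V)_k$ from the Koszul complex of the $q^0_{ab}+q^1_{ab}$ on $\mathcal S^{G_0}=\mathcal R/J_0\otimes\mathcal R/J_1$. The first homology of that complex is
$$\mathrm{Tor}_1^{\mathcal R}(\mathcal R/J_0,\mathcal R/J_1)=(J_0\cap J_1)/J_0J_1 .$$
Every partition occurring in $J_0\cap J_1$ contains $(m+2,2^n)$, whose size exceeds $m+n+1$. ∎

A graded complement of $\mathfrak q$ in $\mathcal S$ gives a surjection $\mathcal R\otimes\mathcal H\to\mathcal S$. Its kernel $Z$ satisfies $Z/\mathcal R_+Z\cong\mathcal T(V)$. We may choose the complement to be stable under $GL(E)\times G_0$. So, as $GL(E)\times G_0$-modules,
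$$\mathcal S\cong\mathcal R\otimes\mathcal H\quad\text{in degrees at most }m+n+1.\tag{2.4}$$

**Lemma 2.5.** *Let $i\le m+n-1$. If $f_1,\dots,f_d\in\mathcal H_i$ satisfy $\sum_av^{(a)}f_a=0$ for all $v\in V$, then every $f_a$ is zero.*

*Proof.* Lift the $f_a$ to $\mathcal S$, and adjoin a basis vector $\varepsilon_0$ to $E$. Writing $c=\sum_lv_l\otimes\bar v_l$, we have
$$\sum_{a\geq1}q_{0a}f_a=\sum_lv_l^{(0)}\sum_{a\geq1}\bar v_l^{(a)}f_a .$$
By hypothesis this lies in the ideal generated by the $q_{ab}$ with $a,b\ge1$. We obtain a relation of degree $i+2$ among the $q$'s, in which $q_{0a}$ has coefficient $f_a$. By Theorem 2.3 the relation is a Koszul boundary, so its coefficients lie in the ideal of the $q$'s. Setting the new variables equal to zero gives $f_a\in\mathfrak q$. ∎

**Corollary 2.6.** *If $|\lambda|\le m+n$, then $H^\lambda$ contains a regular vector.*

*Proof.* Lemma 2.5 gives a $GL(E)$-equivariant injection $\mathcal H_i\otimes E\to\mathrm{Hom}(V,\mathcal H_{i+1})$ for $i<m+n$. Take $d$ large. By Pieri's rule and induction on $|\lambda|$, we get $Q^\lambda\ne0$, and so $H^\lambda\neq0$.

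If $n=1$, then (1.3) gives $V^{\otimes k}=H_k\oplus K_k$ for $k=|\lambda|$, so the form on $H^\lambda$ is nondegenerate. If $n\ge2$ and $\lambda\ne\emptyset$, use (1.6) and induction on $n$. ∎

*The Berezinian tensor*

Let $\omega_0\in V_{\bar0}^{\otimes n}$ and $\omega_1\in V_{\bar1}^{\otimes m}$ be nonzero tensors which are alternating in the ungraded sense. Then $\omega=\omega_0\otimes\omega_1$ lies in $\Lambda^nV\otimes S^mV$, where the powers are taken in the graded sense. Let
$$\partial:\Lambda^aV\otimes S^bV\to\Lambda^{a+1}V\otimes S^{b+1}V$$
be the $G$-map which inserts $c$ between the two factors and then projects. Its image lies in $K_{a+b+2}$.

Let $\xi_1,\dots,\xi_m$ be a basis of $V_{\bar1}$. For $d=n$ put
$$w=\Delta\,\xi_1^{(1)}\cdots\xi_m^{(1)}\in\mathcal H.$$

**Lemma 2.7.** *We have $\partial\omega=0$. The image of $\omega$ in $Q_{m+n}$ spans a one-dimensional $G$-submodule of weight zero, and so does $w$ in $\mathcal H$.*

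*Proof.* Up to the usual signs, $\bigoplus\Lambda^aV\otimes S^bV$ is a free supercommutative algebra on $m+n$ odd generators $\vartheta_l$ and $m+n$ even generators $y_l$. The map $\partial$ is multiplication by $\sum_l\vartheta_ly_l$. This complex is the tensor product of the complexes $\mathbb C[y_l]\to\mathbb C[y_l]\vartheta_l$. Its homology is thus spanned by $\prod_l\vartheta_l$, which is a multiple of $\omega$.

It follows that $\ker\partial=\mathbb C\omega+\mathrm{im}\,\partial$, and so $\mathcal U\omega\subseteq\mathbb C\omega+K_{m+n}$. Tensoring with $\varepsilon_1\otimes\cdots\otimes\varepsilon_n\otimes\varepsilon_1^{\otimes m}$ is a $G$-map $Q_{m+n}\to\mathcal H$. It sends $\omega$ to a nonzero multiple of $w$, and $w\ne0$ by Lemma 2.2(a). ∎

*The filtration of tensor space*

Let $K^{(h)}\subseteq V^{\otimes k}$ be spanned by the tensors obtained by inserting $h$ copies of $c$ into elements of $V^{\otimes(k-2h)}$. Let $M_h$ be spanned by the Brauer diagrams from $k-2h$ points to $k$ points that have no arc joining two of the $k-2h$ points. The algebra $B_k$ acts on $M_h$ by composition, with diagrams having such an arc set to zero. The cell modules are $B_\lambda=M_h\otimes_{S_{k-2h}}S^\lambda$. Applying diagrams to tensors gives surjections of $G\times B_k$-modules
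$$\pi_h:\ M_h\otimes_{S_{k-2h}}Q_{k-2h}=\bigoplus_{\lambda\vdash k-2h}Q^\lambda\otimes B_\lambda\longrightarrow K^{(h)}/K^{(h+1)} .\tag{2.8}$$

The functions $sc_\lambda$ are determined by [BLR, Theorem 4.24(d)]:
$$\sum_\lambda sc_{\lambda'}\,s_\lambda(y_1,\dots,y_d)=\prod_{a\le b}(1-y_ay_b)\ \prod_a\frac{\prod_z(1+zy_a)}{\prod_{\tilde z}(1-\tilde zy_a)} .$$
Here $z$ and $\tilde z$ run over the formal exponentials of the weights of $V_{\bar1}$ and of $V_{\bar0}$. The following is the precise form of Theorem C.

**Theorem 2.9.** *The maps $\pi_h$ are all bijective if and only if $k\le m+n+1$. The equality $\mathrm{char}\,H^\lambda=sc_{\lambda'}$ holds for $|\lambda|\le m+n+1$ and fails for some $\lambda\vdash m+n+2$.*

*Proof.* The right side of the last identity is $\mathrm{char}\,\mathcal S/\mathrm{char}\,\mathcal R$. So (2.1) and (2.4) give the character of $Q^\lambda$ for $|\lambda|\le m+n+1$. This is also the character of $H^\lambda$, since characters of $G_0$ are self-dual.

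The sum of the dimensions of the sources of the $\pi_h$ is
$$a_k=\sum_h\binom k{2h}(2h-1)!!\,\dim Q_{k-2h}.$$
The $\pi_h$ are all bijective exactly when $a_k=(m+n)^k$. For $d=k$, the number $a_k$ is the dimension of the weight space $(1^k)$ of $\mathcal R\otimes\mathcal H$. So equality holds for $k\le m+n+1$ by (2.4).

Let $k=m+n+2$. The equation $\partial\omega=0$ says that a signed sum of tensors vanishes, and these tensors are obtained by inserting $c$ into $\omega$ at distinct pairs of positions. As $\omega\notin K_{m+n}$, the map $\pi_1$ is not injective. Hence $a_k>(m+n)^k$. The character formula must then fail for some $\lambda\vdash k$, since otherwise $\mathcal R\otimes\mathcal H$ and $\mathcal S$ would have the same character in degree $k$.

Finally, inserting $c$ at the positions $(a,i+1)$, for $1\le a\le i$, gives an exact sequence
$$Q_{i-1}^{\oplus i}\to Q_i\otimes V\to Q_{i+1}\to0 .$$
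Sort the partial matchings of $k+1$ points according to whether the last point is matched. This gives
$$a_{k+1}=\sum_h\binom k{2h}(2h-1)!!\,\big(\dim Q_{k-2h+1}+(k-2h)\dim Q_{k-2h-1}\big)\ge(m+n)\,a_k .$$
So the strict inequality persists for all larger $k$. ∎

*Remark 2.10.* The modules $T^\lambda$ of [BLR] are defined when $B_k$ is semisimple, and the hypothesis $|n-m|>k$ there implies $k<m+n$. In that situation the filtration splits and $T^{\lambda'}\cong H^\lambda$.

## 3. Duality in degrees below $\dim V$

In this section $m,n\ge2$ and $\lambda\vdash k$, where $1\le k<m+n$. We keep the notation of (1.6).

*Generators of $H^\lambda$*

**Lemma 3.1.** *The subspace $Y^\lambda$ generates the $G$-module $H^\lambda$.*

*Proof.* Let $N\subseteq Q_k$ be the annihilator of the $G$-submodule of $H_k$ generated by $H_k\cap V^{\otimes k}[1]$. Take $d=k$ and put $\mathcal N=E^{\otimes k}\otimes_{S_k}N\subseteq\mathcal H_k$. We must show that $\mathcal N=0$.

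Write $x_a=u^{(a)}$ again, and let $F^j$ be the image in $\mathcal H_k$ of the degree $k$ part of the ideal $(x_1,\dots,x_d)^j$. Since $q_{ab}=q'_{ab}+x_ax_b$, there are surjections
$$\mathcal H'_{k-j}\otimes S^jE\to F^j/F^{j+1}.$$
They are bijective by a dimension count, because $\mathcal S=\mathcal S'\otimes S(E)$ and (2.4) applies to both $V$ and $V'$. Say that $f$ has *order* $j$ if $f\in F^j\setminus F^{j+1}$.

If a tensor represents an element of $N$, then its component in $V^{\otimes k}[1]$ lies in the module induced from $K_{k-1}(V')\otimes u$. So a nonzero $f\in\mathcal N$ with $\rho f=-f$ has odd order at least $3$.

For homogeneous $v\in V'$, the map $D_v(y)=\langle u,y\rangle v-\langle v,y\rangle u$ belongs to $\mathfrak g$. It sends $F^j$ into $F^{j-1}$, and it acts on the layers as $\sum_av^{(a)}\,\partial/\partial x_a$.

Let $f$ have order $j\ge1$. Then $k-j\le\dim V'-1$. Apply Lemma 2.5 for $V'$ to the coefficient of each monomial in the $x_a$. It shows that $D_vf$ has order exactly $j-1$ for some $v$.

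Now suppose that $0\ne f\in\mathcal N$ satisfies $\rho f=-f$ and has least order $j\geq3$. Two applications of the last step give an element $D_vD_{\tilde v}f\in\mathcal N$ of order $j-2$, on which $\rho$ again acts by $-1$. This is a contradiction. So $\rho$ acts trivially on $\mathcal N$, and $\mathcal N=0$ by Lemmas 1.7 and 2.2(b). ∎

**Lemma 3.2.** *Let $\mu_1\ne\mu_2$ each be obtained by removing a box from $\lambda$. The $G$-submodule of $H^\lambda$ generated by $H^{\mu_1}(V')$ contains a regular vector of $H^{\mu_2}(V')$.*

*Proof.* Let $W$ be the span of $t_1,u,t_1^*$, and put $V''=W^\perp$ and $\nu=\mu_1\cap\mu_2$. The orthogonal part of $V''$ has dimension $n-1\ge1$, and $|\nu|=k-2\le\dim V''$. By Corollary 2.6 there are $y,y^*\in H^\nu(V'')$ with $(y^*,y)\ne0$.

Put $X=H_{k-2}(V'')\otimes t_1\otimes u$. Its $S_k$-translates span a copy of $\mathrm{Ind}_{S_{k-2}}^{S_k}X$ inside $H_k\cap V^{\otimes k}[1]$. For $i=1,2$, let $p_i:S^\lambda\to S^{\mu_i}\to S^\nu$ be the orthogonal projection. Let $f_i:S^\lambda\to\mathrm{Ind}\,X$ be the $S_k$-map whose component in $X$ is
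$$w\mapsto y(p_iw)\otimes t_1\otimes u.$$
Then $f_i$ lies in the summand $H^{\mu_i}(V')$ of (1.6). Define $f_2^*$ in the same way as $f_2$, using $y^*$ and $t_1^*$. The pairing $(f_2^*,f_2)$ is a nonzero multiple of $(y^*,y)$, so $f_2$ is regular in $H^{\mu_2}(V')$.

Let $\Omega_W$ be the Casimir element of $\mathfrak{spo}(W)\subseteq\mathfrak g$, and let $\sigma=(k-1\ \,k)$. By (1.4), applied to $W\otimes W$, the element $\Omega_W$ acts on $X$ as $2\sigma-4$. It commutes with $S_k$. So the component of $\Omega_Wf_1$ in $X$ is
$$w\mapsto y\big(p_1(2\sigma-4)w\big)\otimes t_1\otimes u.$$

In Young's orthogonal form we have $p_1\sigma=a^{-1}p_1+\sqrt{1-a^{-2}}\;p_2$, where $\pm a$ is the difference of the contents of the two removed boxes. These are distinct corners of $\lambda$, so $|a|\ge2$. Hence $\Omega_Wf_1$ is a combination of $f_1$ and $f_2$ in which $f_2$ has nonzero coefficient. ∎

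*The double centralizer theorem*

**Theorem 3.3.** *If $k<m+n$, then $\mathcal A_k=\mathcal C_k$.*

*Proof.* We use induction on $n$, starting from the case $n=1$ of Theorem A(a). By Lemma 1.9(a), it is enough to prove that $\mathcal I_k\subseteq\mathcal A_k$ for $1\le k<m+n$.

Let $\mu\vdash k-1$ and $a,b\in H^\mu(V')$. Since $k-1<\dim V'$, some $z\in\mathcal U(V')$ acts on $V'^{\otimes(k-1)}$ as $\theta_{a,b}$. This $z$ kills $K_{k-1}(V')$, and therefore kills $V'^{\otimes(k-j)}$ for all odd $j\ge3$. So $\frac12(1-\rho)z$ kills $V^{\otimes k}[j]$ for every $j\ne1$.

By (1.6), this operator acts on $V^\lambda$ as zero unless $\lambda\supset\mu$. If $\lambda\supset\mu$, it acts as a nonzero multiple of $\theta_{a,b}$, where $a$ and $b$ are now viewed in $Y^\lambda$. The boxes which can be added to $\mu$ have distinct contents, so $\Omega$ has distinct eigenvalues on the corresponding $H^\lambda$. Multiplying by a polynomial in $\Omega$, we conclude that
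$$\theta_{a,b}\in\mathcal A_k\quad\text{whenever $a,b$ lie in the same summand of }Y^\lambda.\tag{3.4}$$

Fix $b$ in a summand $H^{\mu_1}(V')$ of $Y^\lambda$, and let
$$N_b=\{h\in H^\lambda\mid\theta_{h,b}\in\mathcal A_k\}.$$
By (1.8) and (3.4), this is a $G$-submodule containing $H^{\mu_1}(V')$. By Lemma 3.2 it contains a regular vector of every other summand. Applying the operators (3.4) to that vector, we see that $N_b$ contains the whole summand. So $N_b\supseteq Y^\lambda$, and $N_b=H^\lambda$ by Lemma 3.1.

Thus $\theta_{h,b}\in\mathcal A_k$ for all $h\in H^\lambda$ and $b\in Y^\lambda$. The second formula in (1.8) and Lemma 3.1 extend this to all $b\in H^\lambda$. ∎

**Corollary 3.5.** *If $|\lambda|<m+n$, then the radical of the form is the unique maximal submodule of $H^\lambda$. For $k<m+n$,*
$$\dim\mathcal A_k=\sum_{h}\ \sum_{\lambda\vdash k-2h}sc_\lambda(1,\dots,1)^2 .$$

*Proof.* Combine Theorem 3.3 with Lemma 1.9, Corollary 2.6 and Theorem 2.9. ∎

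## 4. Failure of duality

In this section $m,n\ge2$. Call $\lambda$ *bad* for $V$ if some regular vector of $H^\lambda$ does not generate $H^\lambda$. By Lemma 1.9(b), the existence of a bad partition of $k$ implies that $\mathcal A_k\ne\mathcal C_k$.

*Partitions close to a hook*

**Proposition 4.1.** *The partition $\lambda=(m+1,j+1,1^{n-2})$ of $m+n+j$ is bad in each of the following cases:*

*(i) $j=0$;*

*(ii) $n\ge4$ and $0\le j\le m$;*

*(iii) $(m,n,j)=(2,3,1)$.*

*Proof.* Take $d=n$, and let $w$ be as in Lemma 2.7. The element
$$f=w\,\xi_1^{(2)}\cdots\xi_j^{(2)}\in\mathcal H$$
is nonzero by Lemma 2.2(a). It is a $GL(E)$-highest weight vector of weight $\lambda$. By (2.1), such vectors form a $G$-module isomorphic to $Q^\lambda$.

By Lemma 2.7, $w\mathcal H_j$ is a $G$-submodule whose weights have norm at most $j$, and it contains $f$. Hence $Q^\lambda$ has a nonzero submodule whose weights have norm at most $j$. The annihilator of this submodule is a proper submodule of $H^\lambda$ which contains every weight vector of norm greater than $j$.

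It remains to find a regular weight vector of norm greater than $j$. In cases (i) and (ii) we have $\lambda_{s+1}\le1\le r$, and (1.5) gives one of norm $|\lambda|$. In case (iii) we have $\lambda=(3,2,1)$. Take $u=u_2$ in (1.6), and apply (1.5) to $H^{(3,1,1)}(V')$. This gives a regular weight vector of norm $5$. ∎

*Adding a row or a column*

**Proposition 4.2.** *Let $v$ be one of $u_1,t_1$. Let $\tilde V$ be the orthogonal complement of $v$ and $v^*$, and assume that $\tilde V_{\bar0}\ne0$. Let $\lambda$ be a partition obtained from $\mu$ by adding a new first row if $v=u_1$, or a new first column if $v=t_1$. If $\mu$ is bad for $\tilde V$, then $\lambda$ is bad for $V$.*

*Proof.* Let $a$ be the length of the new row or column, and let $k=|\lambda|$. Let $\tau\in\mathfrak g$ act by $1$ on $v$, by $-1$ on $v^*$, and by $0$ on $\tilde V$.

The tensors with exactly $i$ factors $v$ span a module induced from $S_{k-i}\times S_i$. Here $S_i$ acts trivially if $v=u_1$, and by the sign if $v=t_1$. By Pieri's rule, $S^\lambda$ occurs in this module only if $i\le a$, and for $i=a$ it arises only from $S^\mu$. So the eigenvalues of $\tau$ on $H^\lambda$ are at most $a$. Since $v$ is orthogonal to $v$ and to $\tilde V$, the $a$-eigenspace is $H^\mu(\tilde V)$. In the same way the $(-a)$-eigenspace is $H^\mu(\tilde V)$, and the pairing between the two is a nonzero multiple of the form on $H^\mu(\tilde V)$.

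Let $h$ be a regular vector which does not generate $H^\mu(\tilde V)$, and view it in the $a$-eigenspace. It is regular in $H^\lambda$. The positive eigenspaces of $\mathrm{ad}\,\tau$ kill the $a$-eigenspace, and the zero eigenspace of $\mathrm{ad}\,\tau$ is $\mathfrak{spo}(\tilde V)\oplus\mathbb C\tau$. Also, $O(\tilde V_{\bar0})$ meets both components of $G_0$. By the Poincaré–Birkhoff–Witt theorem, the $a$-eigenspace of $\mathcal Uh$ is $\mathcal U(\tilde V)h$, which is not all of $H^\mu(\tilde V)$. ∎

**Theorem 4.3.** *Let $m,n\ge2$ and $k\ge m+n$. Outside case (c) of Theorem A, we have $\mathcal A_k\ne\mathcal C_k$.*

*Proof.* Suppose that $n\ge4$. Proposition 4.1(ii) covers $m+n\le k\le2m+n$. By Proposition 4.1(i), the partition $(m+1,1^{n-3})$ is bad for the space of dimensions $(m,n-2)$. Adding a row of length at least $m+1$ covers all $k\ge2m+n-1$.

Suppose that $n\le3$ and $m\ge4$. Proposition 4.1(i) covers $k=m+n$. It also shows that $(m-1,1^{n-1})$ is bad for the space of dimensions $(m-2,n)$. Adding a column of length at least $n$ covers all $k\ge m+2n-2$, and $m+2n-2\le m+n+1$.

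The remaining triples $(m,n,k)$ are $(2,2,4)$, $(2,3,5)$ and $(2,3,6)$. They are covered by Proposition 4.1(i) and (iii). ∎

## 5. Two exceptional spaces

In this section $m=2$ and $n\in\{2,3\}$. We write $\epsilon=\epsilon_1$ and $\delta=\delta_1$. Highest weights are taken with respect to the ordered basis $t_1,u_1,(u_2),u_1^*,t_1^*$.

*The atypical block*

We recall the following from Germoni [Ge1], [Ge2]; see also [ES2]. Typical simple modules are projective and form blocks by themselves. The atypical simple modules with integral weights form a single block of $\mathfrak g$-modules, on which $\Omega$ has eigenvalue zero. In this block, the projective cover of a simple module is also its injective hull, and the composition factors are governed by a tree:
$$[P_i]=2[L_i]+\sum_{j\text{ adjacent to }i}[L_j].\tag{5.1}$$

Let $D_\infty$ be the tree on $0,1,2,\dots$ in which $0$ and $1$ are joined to $2$, and $i$ is joined to $i+1$ for $i\ge2$.

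For $n=3$ the tree is $D_\infty$. The module $L_0$ is trivial, and $L_i$ has highest weight $i\epsilon+(i-1)\delta$ for $i\ge1$. Since $-1\in G_0$ acts on $V^{\otimes k}$ by $(-1)^k$, the same description applies to the $G$-modules that arise for a fixed parity of $k$.

For $n=2$ the tree for $\mathfrak g$ is the line $\mathbb Z$, and the simple module at $a$ has highest weight $|a|\epsilon+a\delta$. A reflection exchanges $a$ and $-a$. Inducing to $G$, we again obtain (5.1) for the tree $D_\infty$. Now $L_0$ is trivial, $L_1=\det$, and $L_i$ is induced from the module of highest weight $(i-1)(\epsilon+\delta)$ for $i\ge2$. Projective covers remain injective hulls, because $G_0$ acts trivially on the top exterior power of $\mathfrak g_{\bar1}$.

**Lemma 5.2.** *Let $I$ be a finite connected set of vertices of $D_\infty$, each of which has at most one neighbor outside $I$. Let $X$ be a finite direct sum of modules $P_i$ in which exactly those with $i\in I$ occur. Then the image $\mathcal A$ of $\mathcal U$ in $\mathrm{End}(X)$ equals its double centralizer.*

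*Proof.* The module $X$ is faithful and injective over $\mathcal A$. By the standard criterion (see [KSX]), it suffices to find an exact sequence $0\to\mathcal A\to X^a\to X^b$. Indeed, applying $\mathrm{Hom}(-,X)$ twice to such a sequence identifies the double centralizer with the same kernel. We may treat each indecomposable projective $\mathcal A$-module separately.

For $j\in I$, the projective cover of $L_j$ is $P_j$, which is a summand of $X$. Any other simple $\mathcal A$-module is an $L_j$ with $j\notin I$ adjacent to a unique $i\in I$. Its projective cover $\bar P_j$ over $\mathcal A$ is a quotient of $P_j$ and embeds in a power of $X$.

By (5.1), $\mathrm{Hom}_G(P_j,P_l)$ is one-dimensional for $l=i$ and is zero for all other $l\in I$. So $\bar P_j$ is the image of a nonzero map $P_j\to P_i$. All composition factors of $P_i/\bar P_j$ are then indexed by $I$. Hence this quotient embeds in a power of $X$. ∎

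*Duality in large degree*

**Theorem 5.3.** *In case (c) of Theorem A, we have $\mathcal A_k=\mathcal C_k$.*

*Proof.* By (1.1), $\mathcal C_k$ is the double centralizer of $\mathcal A_k$. We may argue block by block, and the typical blocks are semisimple. If $n=2$ and $k$ is odd, then all weights of $V^{\otimes k}$ have odd norm, so no atypical module occurs. We exclude this case from now on.

For $n=2$, the element $\Omega$ acts on $V$ by $-1$. So $V$ is projective, and hence so is $V^{\otimes k}$. For $n=3$ we have $V^{\otimes2}=\mathbb Cc\oplus H_2$, and $\Omega$ has the eigenvalues $\pm2$ on $H_2$. So $H_2$ is projective.

Let $L$ be the trivial module for even $k$, and let $L=V$ for odd $k$. The atypical part of $V^{\otimes k}$ is then $X$ if $n=2$, and $L\oplus X$ if $n=3$, where $X$ is projective. Let $I$ be the set of $i$ for which $P_i$ is a summand of $X$.

For $k\ge3$, inserting copies of $c$ in different positions shows that $\dim\mathrm{Hom}_G(L,V^{\otimes k})\ge2$. Hence $L$ embeds in $X$, and $I$ contains $0$ or $1$. An element of the double centralizer commutes with this embedding, so it is determined by its restriction to $X$. It therefore suffices to check the hypothesis of Lemma 5.2.

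For $i\ge2$, define a partition $\lambda$ and its size $d_i$ as follows.

| Case | $\lambda$ | $d_i$ |
|---|---|---|
| $n=2$, $k$ even | $(i,1^{i-2})$ | $2i-2$ |
| $n=3$, $k$ odd | $(i,1^{i-1})$ | $2i-1$ |
| $n=3$, $k$ even | $(i,2,1^{i-2})$ | $2i$ |

The $\mathfrak{gl}(V)$-highest weight vector of $V^\lambda$ corresponds to filling the first column with $t_1$, the rest of the first row with $u_1$, and any remaining box with $u_2$. It is a highest weight vector for $\mathfrak g$, and its weight is the highest weight of $L_i$. So $L_i$ is a composition factor of $V^{\otimes d_i}$. By the norm of that weight, $L_i$ occurs in no smaller tensor power of the same parity.

Let $i\geq2$. If $P_i$ is a summand of $V^{\otimes k}$, then $L_{i+1}$ is a composition factor, and so $k\ge d_{i+1}$. Conversely, in degree $d_{i+1}$ the factor $L_{i+1}$ must lie in a summand $P_i$, $P_{i+1}$ or $P_{i+2}$, and the last two have just been excluded. Since $V^{\otimes k}$ is a summand of $V^{\otimes(k+2)}$ for $k\geq1$, we find that $i\in I$ exactly when $k\ge d_{i+1}$.

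In the three cases $d_4$ is $6$, $7$ and $8$, so $k\ge d_4$. Thus $I$ consists of an interval $\{2,\dots,l\}$ with $l\ge3$, together with at least one of $0$ and $1$. Lemma 5.2 applies. ∎

Case (a), together with Theorems 3.3, 4.3 and 5.3, proves Theorem A.

*Remark 5.4.* The failure for $(m,n,k)=(2,2,4)$ can also be read from (5.1). The module $\det$ first embeds in a tensor power in degree $n(m+1)=6$ [LZ2], so here $I=\{0,2\}$. Each of $L_1$ and $L_3$ occurs once in $P_2$, and neither occurs in $P_0$. Let $\phi_1,\phi_3\in\mathcal A_4$ be primitive idempotents for these two modules. Then $\phi_1V^{\otimes4}$ and $\phi_3V^{\otimes4}$ are isomorphic simple $B_4$-modules, so $\phi_3\mathcal C_4\phi_1\ne0$. But $\phi_3\mathcal A_4\phi_1=0$, because $[P_1:L_3]=0$.

## 6. Lie superalgebras and Lie color algebras

*The Lie superalgebra*

The algebra $\mathcal A_k^\circ$ contains the image of the identity component of $G_0$. If $n=0$, then $G_0$ is connected. If $n$ is odd, the other component contains $-1$, which acts by a scalar. In both cases $\mathcal A_k^\circ=\mathcal A_k$.

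**Theorem 6.1.** *Let $n=2s>0$ and $k\geq1$. Then $\mathcal A^\circ_k=\mathcal C_k$ if and only if $k<\min\{m+n,\ s(r+1)\}$.*

*Proof.* Let $\rho$ be the reflection exchanging $u_s$ and $u_s^*$. It normalizes the Borel subalgebra defined by the ordered basis $t_1,\dots,t_r,u_1,\dots,u_s,u_s^*,\dots,t_1^*$. We have $\mathcal A_k=\mathcal A_k^\circ+\mathcal A_k^\circ\rho=\mathcal A_k^\circ+\rho\mathcal A_k^\circ$.

Suppose that $k\ge s(r+1)$. Choose $\lambda\vdash k$ with exactly $s$ rows, all longer than $r$. The $\mathfrak{gl}(V)$-highest weight vector $v$ of $V^\lambda$ has a weight $\xi$ whose $\delta_s$-coordinate is $\lambda_s-r>0$. So $v$ and $\rho v$ are highest weight vectors for $\mathfrak g$, of different weights $\xi$ and $\rho\xi$. If $\rho$ lay in $\mathcal A_k^\circ$, each would generate the other, which would give $\xi\le\rho\xi\le\xi$. Hence $\mathcal A^\circ_k\ne\mathcal A_k$.

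Suppose that $m+n\le k<s(r+1)$. Then $m\ne0$ and $(m,n)\ne(2,2)$, so $\mathcal A_k\ne\mathcal C_k$ by Theorem A.

Finally, suppose that $k$ is less than both bounds, and let $1\le j\le k$. Take $l=s-1$ in (1.5). The space $V_+^{\otimes j}$ is a sum of weight spaces, so the projection $p$ onto it lies in $\mathcal A_j^\circ$. Since $\rho p=p\rho=p$, we have $\mathcal A_jp\mathcal A_j\subseteq\mathcal A_j^\circ$.

Every $\lambda\vdash j$ satisfies $\lambda_s\le r$. By (1.5) there are $h,h'\in H^\lambda$ with $ph=h$ and $(h',h)=1$. For all $a,b\in H^\lambda$ we then have
$$\theta_{a,b}=\theta_{a,h'}\,p\,\theta_{h,b}.$$
By Theorem A the outer factors lie in $\mathcal A_j$. So $\mathcal I_j\subseteq\mathcal A_j^\circ$, and Lemma 1.9(a) completes the proof. ∎

*The Lie color algebra*

Let $\mathfrak{spo}(V,\beta)$ be the complex Lie color algebra of [BLR, Section 1], with grading group $\Gamma$ and with the homogeneous basis of $V$ assumed there. The next statement completes the proof of Theorem B.

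**Corollary 6.2.** *The Lie color algebra $\mathfrak{spo}(V,\beta)$ generates the centralizer of $B_k$ on $V^{\otimes k}$ if and only if $\mathcal A_k^\circ=\mathcal C_k$ for the same $m$, $n$ and $k$.*

*Proof.* By Scheunert [Sc], there is a bicharacter $\sigma$ of $\Gamma$ such that $\beta(a,b)\sigma(b,a)/\sigma(a,b)$ equals $-1$ when $\beta(a,a)=\beta(b,b)=-1$, and equals $1$ otherwise. Twisting tensor products by $\sigma$ is a symmetric monoidal equivalence from $\Gamma$-graded spaces with the braiding $\beta$ to $\Gamma$-graded superspaces. It carries $V$ to an orthosymplectic superspace and $\mathfrak{spo}(V,\beta)$ to $\mathfrak g$.

So, after the simple tensors are rescaled, the two Brauer actions agree. The two actions of a homogeneous element of the algebra differ by an invertible operator which is a scalar on each $\Gamma$-homogeneous component of $V^{\otimes k}$.

The $\Gamma$-degree of a simple tensor of basis vectors depends only on its weight and on $k$. Indeed, $b$ and $b^*$ have inverse degrees. The degree of $u_{s+1}$ has order at most $2$, and the parity of the number of factors $u_{s+1}$ is determined by the weight and $k$.

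The operators above are therefore combinations of projections onto weight spaces. These projections lie in both generated algebras, since the diagonal matrices act in the same way in both settings. Hence the two algebras coincide. ∎
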